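# Trapped modes in a thin Neumann ladder: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delourme, Fliss, Joly and Vasilevskaya proved that narrowing one rung of a thin periodic Neumann ladder creates eigenvalues in spectral gaps, within $O(\sqrt\varepsilon)$ of those of the limit graph. We give a short, self-contained proof, with error $O(\varepsilon)$. Let $B$ extend a function from the graph to the ladder, viewed as a map from $H^1$ to $L^2$. Up to $O(\varepsilon)$, the operator $B^*B$ is the resolvent on the graph and $BB^*$ is the resolvent on the ladder. These two products have the same nonzero spectrum, which gives the gaps, the eigenvalues and their multiplicities together. We also shorten the computation of the spectrum of the graph.

## 1. Introduction

### Setting

Fix $L>0$ and $\mu>0$. Put $\mu_0=\mu$, and $\mu_j=1$ for $j\in\mathbb Z\setminus\{0\}$. The ladder of thickness $\varepsilon$ is
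$$
\Omega_\varepsilon=\{L/2-\varepsilon<|y|<L/2\}\ \cup\ \bigcup_{j\in\mathbb Z}\{|x-j|<\mu_j\varepsilon/2,\ |y|<L/2\}.
$$
The limit graph $G$ has vertices $(j,\pm L/2)$. Its horizontal edges form two rails, and have length $1$ and weight $\mu_e=1$. Its rung at $x=j$ has length $L$ and weight $\mu_e=\mu_j$.

We use the measure $\varepsilon^{-1}dx\,dy$ on $\Omega_\varepsilon$ and the measure $\mu_e\,ds$ on each edge $e$. On both spaces, $\|\cdot\|$ is the $L^2$ norm and $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$, with inner product $(\cdot,\cdot)_1$. Functions in $H^1(G)$ are continuous at the vertices.

**Fix a parity in $y$, even or odd. Throughout, function spaces on $\Omega_\varepsilon$ and $G$ contain only functions of that parity.**

Let $A_\varepsilon$ and $A_0$ be the nonnegative self-adjoint operators defined by the form $\|\nabla u\|^2$ on $H^1(\Omega_\varepsilon)$ and on $H^1(G)$. Thus $A_\varepsilon$ is the Neumann Laplacian. The operator $A_0$ is $-d^2/ds^2$ with the Kirchhoff condition $\sum_e\mu_eu_e'=0$ at each vertex, the derivatives pointing away from the vertex. In [1] these operators are called $A^\mu_{\varepsilon,s},\mathcal A^\mu_s$ in the even case and $A^\mu_{\varepsilon,a},\mathcal A^\mu_a$ in the odd case.

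A *gap* of an operator is a component of $\mathbb R\setminus\sigma_{\rm ess}$ that meets $(0,\infty)$. Constants do not depend on $\varepsilon$.

### Results

**Theorem 1 (the ladder).** *Let $(a,b)$ be a gap of $A_0$. There is a constant $C$ such that the following hold for all small $\varepsilon$.*

1. *$A_\varepsilon$ has a gap $(a_\varepsilon,b_\varepsilon)$ whose ends are within $C\varepsilon$ of $a$ and $b$. If $a=-\infty$, then $a_\varepsilon=-\infty$.*
2. *For each eigenvalue $\lambda\in(a,b)$ of $A_0$, the operator $A_\varepsilon$ has a simple eigenvalue $\lambda_\varepsilon\in(a_\varepsilon,b_\varepsilon)$ with $|\lambda_\varepsilon-\lambda|\le C\varepsilon$.*
3. *$A_\varepsilon$ has no other spectrum in $[a+C\varepsilon,b-C\varepsilon]$.*

Let $Z=\{0=z_0<z_1<\cdots\}$ be the set of nonnegative zeros of $\sin\omega\,\sin L\omega$.

**Theorem 2 (the graph).** *The operator $A_0$ has infinitely many gaps. Each is bounded above, and they do not depend on $\mu$.*

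*If $\mu\ge1$, the discrete spectrum of $A_0$ is empty.*

*If $\mu<1$, it consists of exactly one simple eigenvalue in each interval $(z_k^2,z_{k+1}^2)$. A gap then contains one eigenvalue if it has an end in $\{-\infty,\pi^2,(2\pi)^2,\dots\}$, and two otherwise.*

Applying Theorem 1 to $m$ different gaps gives the following.

**Corollary.** *If $\mu<1$ and $m\in\mathbb N$, then $A_\varepsilon$ has at least $m$ discrete eigenvalues for all small $\varepsilon$.*

Both theorems also apply with $\mu=1$. Hence $\lambda_\varepsilon$ lies in the corresponding gap of the unperturbed ladder as well.

### Previous work

The main theorem of Delourme, Fliss, Joly and Vasilevskaya [1, Theorem 4] is the existence of $\lambda_\varepsilon$, with error $C\sqrt\varepsilon$. The eigenvalue counts in the gaps of $A_0$ and the Corollary are also from [1]. Their proof has three parts:

- The gaps of the periodic ladder come from Floquet–Bloch theory and the convergence theorem of Kuchment and Zeng [3] (see also [4, 5]).
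- A singular-sequence argument shows that the defect preserves the essential spectrum.
- A quasimode, built from the exponentially decaying eigenfunction on the graph, produces spectrum near $\lambda$.

The sequel [2] obtains the error $O(\varepsilon)$, and higher-order terms, by matched asymptotic expansions.

The other known route, noted in [1], is Post's theory of norm resolvent convergence in varying Hilbert spaces [6]. It covers general noncompact graphs and also gives multiplicities and convergence of eigenfunctions. It uses four identification operators, a list of compatibility estimates, and a functional calculus for almost intertwined operators. For junctions like ours, its error parameter is of order $\sqrt\varepsilon$.

Sharper resolvent estimates have been proved using boundary triples, for finite graphs [7] and periodic graphs [8]. They concern a different regime, with much larger junctions.

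### What is new

The contribution is the proof.

- **The ladder.** One map and two estimates, (3) and (4) below, replace all three parts of the proof in [1], including the quoted convergence theorem. We use no Floquet decomposition, quasimode, decay estimate or theory of varying Hilbert spaces. The error $O(\varepsilon)$ and the exact multiplicities come from the same argument.
- **The graph.** The eigenvalues are the zeros of one function that is a sum of three increasing terms. This treats both parities and all gap types together, and gives the interlacing with $Z$.

Several ingredients are borrowed. The extension map, and averaging followed by a correction at the junctions, are standard [3–6]. The squaring of the error in (6) is the Aubin–Nitsche duality argument from finite elements [9]; see [10] for its use in eigenvalue bounds. The reduction of a graph problem to a difference equation is classical [11] and is also used in [1]. No result from these works is assumed below. We use only textbook facts about Sobolev spaces and self-adjoint operators.

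## 2. Comparing the two spectra

For a self-adjoint operator $T$ and a compact interval $I$, let $N(T,I)\in\{0,1,\dots,\infty\}$ be the rank of the spectral projection $\mathbf 1_I(T)$. It is infinite exactly when $I$ meets $\sigma_{\rm ess}(T)$. Write $I^\delta=I+[-\delta,\delta]$.

**Proposition.** *For every $\Lambda>0$ there is $C_\Lambda$ such that, for all small $\varepsilon$ and all compact intervals $I\subset(-\infty,\Lambda]$,*
$$
N(A_0,I)\le N(A_\varepsilon,I^\eta),\qquad N(A_\varepsilon,I)\le N(A_0,I^\eta),\qquad \eta=C_\Lambda\varepsilon. \tag{1}
$$

We will use the following consequence of Cauchy–Schwarz. If $f\in H^1(0,h)$ has mean value $\bar f$, then
$$
|f(s)-\bar f|^2\le h\int_0^h|f'|^2\qquad(0\le s\le h). \tag{2}
$$

### Step 1. Extension is almost isometric

Cut $\Omega_\varepsilon$ into rectangles of two kinds. The *junctions* $K$, of size $\mu_j\varepsilon\times\varepsilon$, are where a rung meets a rail. What remains is one *tube* for each edge $e$. This tube has width $\mu_e\varepsilon$, and its length is $\rho_e$ times that of $e$, where $\rho_e=1+O(\varepsilon)$ uniformly in $e$.

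Let $p:\Omega_\varepsilon\to G$ be the continuous map that collapses each junction to its vertex and projects each tube affinely onto its edge. Its fibres are the junctions and the cross-sections of the tubes. Define
$$
J:H^1(G)\to H^1(\Omega_\varepsilon),\qquad Ju=u\circ p .
$$
A change of variables gives
$$
\|Ju\|^2=\sum_e\mu_e\rho_e\int_e|u|^2ds+\sum_K\frac{|K|}{\varepsilon}\,|u(p(K))|^2,
\qquad
\|\nabla Ju\|^2=\sum_e\frac{\mu_e}{\rho_e}\int_e|u'|^2ds .
$$
Here $|K|/\varepsilon=O(\varepsilon)$, and (2) on the horizontal edges gives $\sum_K|u(p(K))|^2\le C\|u\|_1^2$. Therefore
$$
\big|\,\|Ju\|^2-\|u\|^2\big|+\big|\,\|Ju\|_1^2-\|u\|_1^2\big|\le C\varepsilon\|u\|_1^2. \tag{3}
$$

### Step 2. Functions orthogonal to all extensions are small

**Lemma.** *If $w\in H^1(\Omega_\varepsilon)$ and $(w,Ju)_1=0$ for all $u\in H^1(G)$, then*
$$
\|w\|^2\le C\varepsilon\|\nabla w\|^2. \tag{4}
$$

*Proof.* Let $\bar w$ be obtained by averaging $w$ over each fibre of $p$. The fibres are segments and rectangles of diameter $O(\varepsilon)$, so Poincaré's inequality gives
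$$
\|w-\bar w\|\le C\varepsilon\|\nabla w\|.
$$

The function $\bar w$ may jump where a tube meets a junction $K$. The jump $d$ is the difference between the means of $w$ over one side of $K$ and over $K$. Choose coordinates in which $K=(0,h)\times(0,h')$ and that side is $\{0\}\times(0,h')$. Applying (2) to $f(s)=\frac1{h'}\int_0^{h'}w(s,y)\,dy$ gives
$$
|d|^2\le\frac h{h'}\int_K|\nabla w|^2\,dx\,dy,\qquad \frac h{h'}\le\max(\mu,1/\mu).
$$
Each junction meets three tubes, and our measure carries the factor $\varepsilon^{-1}$. So the sum over all jumps satisfies $\sum|d|^2\le C\varepsilon\|\nabla w\|^2$.

Let $q$ be zero on the junctions and an affine function of the longitudinal variable on each tube, chosen so that $\bar w+q$ is continuous. We compute the $H^1$ norms and products of $\bar w$ and $q$ rectangle by rectangle. The tube lengths are bounded above and below, so
$$
\|q\|_1^2\le C\sum|d|^2\le C\varepsilon\|\nabla w\|^2 .
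$$

The function $v=\bar w+q$ is continuous, is constant on fibres, has finite $H^1$ norm, and has the parity of $w$. Hence $v\in\operatorname{ran}J$. Its gradient is zero on the junctions, and on the tubes it is longitudinal and constant on cross-sections. Averaging over cross-sections commutes with the longitudinal derivative, so
$$
0=(w,v)_1=(\bar w,v)_1=\|\bar w\|_1^2+(\bar w,q)_1 .
$$
Thus $\|\bar w\|_1\le\|q\|_1$, and $\|w\|\le\|w-\bar w\|+\|q\|_1\le C\sqrt\varepsilon\,\|\nabla w\|$. ∎

### Step 3. The two resolvents

Let $i:H^1(\Omega_\varepsilon)\to L^2(\Omega_\varepsilon)$ and $i_0:H^1(G)\to L^2(G)$ be the inclusions. The identity $(i^*f,w)_1=(f,w)_{L^2}$ is the weak form of $(A_\varepsilon+1)i^*f=f$, and likewise on $G$. Hence
$$
R_\varepsilon:=(A_\varepsilon+1)^{-1}=ii^*,\qquad R_0:=(A_0+1)^{-1}=i_0i_0^* .
$$

Put $B=iJ:H^1(G)\to L^2(\Omega_\varepsilon)$. Estimate (3) says that, in operator norm,
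$$
B^*B=i_0^*i_0+O(\varepsilon),\qquad J^*J=1+O(\varepsilon). \tag{5}
$$
So for small $\varepsilon$ the range of $J$ is closed. The orthogonal projection onto it in $H^1(\Omega_\varepsilon)$ is
$$
P=J(J^*J)^{-1}J^*=JJ^*+O(\varepsilon).
$$
By the Lemma, $\|i(1-P)i^*\|=\|i(1-P)\|^2\le C\varepsilon$. Therefore
$$
R_\varepsilon=iPi^*+i(1-P)i^*=BB^*+O(\varepsilon). \tag{6}
$$

### Step 4. Counting

We use two standard facts about bounded operators.

**(a)** If $0\notin I$, then $N(T^*T,I)=N(TT^*,I)$. This follows from the polar decomposition of $T$.

**(b)** If $S$ and $T$ are self-adjoint and $\|S-T\|\le\delta$, then $N(S,I)\le N(T,I^\delta)$. Indeed, write $I=[x-r,x+r]$. Every nonzero $f\in\operatorname{ran}\mathbf 1_I(S)$ satisfies $\|(T-x)f\|\le(r+\delta)\|f\|$, so $\mathbf 1_{I^\delta}(T)f\ne0$.

Let $\delta=C\varepsilon$ bound the errors in (5) and (6). For a compact interval $I\subset(2\delta,\infty)$,
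$$
N(R_\varepsilon,I)\le N(BB^*,I^\delta)=N(B^*B,I^\delta)\le N(i_0^*i_0,I^{2\delta})=N(R_0,I^{2\delta}).
$$
The same steps in reverse order give $N(R_0,I)\le N(R_\varepsilon,I^{2\delta})$.

It remains to pass from the resolvents to the operators. These are nonnegative, so in (1) we need only consider subintervals of $[0,\Lambda]$. The map $\lambda\mapsto x=(1+\lambda)^{-1}$ sends them into $x\ge(1+\Lambda)^{-1}$. Its inverse is Lipschitz on $x\ge\frac12(1+\Lambda)^{-1}$, with constant $4(1+\Lambda)^2$. So (1) holds with $\eta=8(1+\Lambda)^2\delta$ as soon as $4\delta\le(1+\Lambda)^{-1}$. This proves the Proposition. ∎

## 3. Proof of Theorem 1

From Theorem 2, proved independently below, we use only that $b<\infty$ and that $A_0$ has finitely many eigenvalues $\lambda_1,\dots,\lambda_n$ in $(a,b)$, all simple. If $a=-\infty$, replace $a$ by $-1$ and ignore the left end, since neither operator has negative spectrum.

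Apply the Proposition with $\Lambda=b+1$, and put $I=[a+2\eta,b-2\eta]$. Then
$$
N(A_\varepsilon,I)\le N(A_0,I^\eta)\le n,\qquad N(A_\varepsilon,\{\lambda_l\}^\eta)\ge N(A_0,\{\lambda_l\})=1 .
$$
For small $\varepsilon$, the $n$ intervals $\{\lambda_l\}^\eta$ are disjoint and lie in $I$. So each contains exactly one simple eigenvalue of $A_\varepsilon$, and $I$ contains no other spectrum.

Since $b\in\sigma_{\rm ess}(A_0)$,
$$
N(A_\varepsilon,\{b\}^{2\eta})\ge N(A_0,\{b\}^\eta)=\infty,
$$
and the same holds at $a$. Hence the gap of $A_\varepsilon$ containing $I$ has its ends within $2\eta$ of $a$ and $b$. All three claims follow, with $C=2C_\Lambda$. ∎

## 4. Proof of Theorem 2

Write the spectral parameter as $\omega^2$, and put
$$
\tau=\begin{cases}\tan(\omega L/2)&\text{in the even case},\\ -\cot(\omega L/2)&\text{in the odd case},\end{cases}
\qquad c=\cos\omega,\qquad t=\tfrac12\tau\sin\omega .
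$$
The set $Z$ consists of the multiples of $\pi$ and the zeros and poles of $\tau$ in $[0,\infty)$. Call the intervals $(z_k,z_{k+1})$ *cells*. In Steps 1–3, $\omega$ lies in a cell, so $|c|<1$.

### Step 1. Reduction to the vertices

Let $X$ be the space of continuous functions on $G$ with $\sum_e\|u\|_{H^2(e)}^2<\infty$. For $u\in X$, let $u_j$ be its value at $(j,-L/2)$, and let $(\Gamma u)_j$ be its Kirchhoff sum there. By parity, the domain of $A_0$ is $\ker\Gamma$.

Since $\omega\notin Z$, the number $\omega^2$ is not a Dirichlet eigenvalue of an interval of length $1$ or $L$. So $u\mapsto(f,\mathbf u)$, where $f=-u''-\omega^2u$ and $\mathbf u=(u_j)$, is a bijection from $X$ onto $L^2(G)\times\ell^2(\mathbb Z)$.

If $f=0$, solving on each edge gives the three derivatives leaving $(j,-L/2)$. They are $\omega(u_{j\pm1}-cu_j)/\sin\omega$ along the rail and $\omega\tau u_j$ along the rung. By linearity, for general $u\in X$,
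$$
\frac{\sin\omega}{\omega}\,\Gamma u=M\mathbf u-Ef,\qquad (M\mathbf u)_j=u_{j+1}+u_{j-1}-2(c-\mu_jt)u_j,
$$
with a linear map $E:L^2(G)\to\ell^2$. This map is onto, because a function in $X$ that vanishes at every vertex can have any prescribed $\Gamma u\in\ell^2$.

It follows that $\ker(A_0-\omega^2)\cong\ker M$, and that $\operatorname{ran}(A_0-\omega^2)=E^{-1}(\operatorname{ran}M)$ has the same codimension as $\operatorname{ran}M$. So $A_0-\omega^2$ is Fredholm exactly when $M$ is. Up to a rank-one term, Fourier series turn $M$ into multiplication by $2\cos\theta-2(c-t)$. Hence
$$
\omega^2\notin\sigma_{\rm ess}(A_0)\iff|c-t|>1. \tag{7}
$$

### Step 2. One increasing function

For $0<\nu\le1$, expanding the product gives
$$
(c-\nu t)\big(c-(2-\nu)t\big)-1=\tau\sin^2\!\omega\;F_\nu(\omega),
\qquad
F_\nu=\frac{\nu(2-\nu)}4\,\tau-\frac1\tau-\cot\omega. \tag{8}
$$
The functions $\tau$, $-1/\tau$ and $-\cot\omega$ are strictly increasing on each cell. At each point of $Z$, at least one of them has a pole. So **$F_\nu$ increases from $-\infty$ to $+\infty$ on each cell**, and has exactly one zero there.

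Let $\beta_k$ be the zero of $F_1$ in $(z_k,z_{k+1})$. For $\nu=1$, the left side of (8) is $(c-t)^2-1$. So the part of this cell where $|c-t|>1$ is $(\beta_k,z_{k+1})$ if $\tau>0$ on the cell, and $(z_k,\beta_k)$ if $\tau<0$. Call it the *free interval* of the cell.

### Step 3. The eigenvalues

Suppose $|c-t|>1$. The $\ell^2$ solutions of $(M\mathbf u)_j=0$ for $j\ne0$ are $u_j=u_0r^{|j|}$, where $r+1/r=2(c-t)$ and $|r|<1$. For $u_0\ne0$, the equation at $j=0$ says $r=c-\mu t$.

So $\omega^2$ is a discrete eigenvalue, necessarily simple, exactly when the numbers
$$
r=c-\mu t,\qquad r'=c-(2-\mu)t
$$
satisfy $rr'=1$ and $|r|<1$. These two conditions already imply $|c-t|=|r+r'|/2>1$.

If $\mu\ge1$, then $c-t$ lies between $c$ and $r$. So $|r|<1$ would force $|c-t|<1$, and there is no such eigenvalue.

If $\mu<1$, then $r=(1-\alpha)c+\alpha r'$ with $\alpha=\mu/(2-\mu)\in(0,1)$. So $|r'|\le1$ implies $|r|<1$, and therefore $rr'=1$ alone forces $|r|<1$. By (8), the eigenvalue condition is $F_\mu(\omega)=0$. This has exactly one solution in each cell.

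### Step 4. The points of $Z$

Let $z\in Z$. There are four cases.

- **$z$ is a positive multiple of $\pi$.** Take $0\ne\chi\in C_c^\infty(\mathbb R)$. The functions $n^{-1/2}\chi(x/n)\sin zx$ on the lower rail, extended by parity and by zero on the rungs, lie in the domain of $A_0$ and form a singular Weyl sequence. So $z^2\in\sigma_{\rm ess}(A_0)$.

- **$\sin z\ne0$ and $\tau(z)=0$.** Then $|c-t|<1$ near $z$. By (7) and closedness, $z^2$ is an interior point of $\sigma_{\rm ess}(A_0)$.

- **$\sin z\ne0$ and $z$ is a pole of $\tau$.** Then both adjacent free intervals end at $z$. On each rung, an eigenfunction would be a multiple of $\cos zy$ (even case) or $\sin zy$ (odd case), which vanishes at both ends. The eigenfunction would thus vanish at all vertices, then on the rails because $\sin z\ne0$, and then on the rungs by the Kirchhoff condition. So $z^2$ is not an eigenvalue. By Step 3 it is not a limit point of the spectrum, so it is not in the spectrum.

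- **$z=0$.** This is not an eigenvalue, since nonzero constants are not in $L^2(G)$. If a free interval ends at $0$, it follows as in the previous case that $0$ is not in the spectrum.

Thus $Z$ contributes no discrete eigenvalue, and there are two kinds of gap. A gap of the first kind comes from one free interval that ends at a multiple of $\pi$; it extends to $-\infty$ if that multiple is $0$. A gap of the second kind is $(\beta_{k-1}^2,\beta_k^2)$, and comes from two free intervals joined at a pole $z_k$ of $\tau$.

So there are infinitely many gaps, each bounded above and independent of $\mu$. For $\mu<1$, Step 3 puts exactly one eigenvalue in each gap of the first kind and exactly two in each gap of the second kind. ∎
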